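\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{There are exactly $2n-6$ neighbourhood identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all linear identities satisfied by the neighbourhoods and dual neighbourhoods of every graph on $n$ vertices. For $n\ge4$ they form a space of dimension $2n-6$, spanned by the identities of McKay and Radziszowski and their duals. Only four members of the resulting basis can contribute to a bound on $R(5,5)$. With three or four colours the dimension is $2$, and with five or more it is $0$. The proofs use no computation.
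\end{abstract}

\maketitle

\section{Introduction}

Let $\cR(s,t)$ be the class of graphs with clique number less than $s$ and independence number less than $t$. The Ramsey number $R(s,t)$ exceeds by one the largest order of a member of this class. At present we know that $43\le R(5,5)\le46$. The lower bound is due to Exoo \cite{Ex}. The upper bound was brought down to $49$ by McKay and Radziszowski \cite{MR}, and to $48$ and then $46$ by Angeltveit and McKay \cite{AM48,AM46}.

For a vertex $v$ of a graph $G$, write $G_v^+$ for the subgraph induced by the neighbours of $v$, and $G_v^-$ for the subgraph induced by the other vertices of $G-v$. An \emph{identity of order $n$} is a real function $P(X,Y)$, defined on pairs of isomorphism classes of graphs with $|X|+|Y|=n-1$, such that
\[
 \sum_{v\in V(G)}P(G_v^+,G_v^-)=0
\]
for every graph $G$ of order $n$. The graph with no vertices is allowed as $X$ or $Y$. We assume nothing about the form of $P$, which may depend on $n$ and on any invariants of $X$ and $Y$.

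The proof that $R(5,5)\le46$ uses one such identity to decide which neighbourhoods have to be examined by computer. It belongs to a family found in \cite[Theorem 2.2]{MR}, which we write as follows. Let $k_m(X)$ be the number of $m$-cliques of $X$, and put
\[
 w_m(X)=\sum_Q\sum_{x\notin Q}\frac1{1+d_Q(x)}.
\]
Here $Q$ runs over the $(m-1)$-cliques of $X$, and $d_Q(x)$ counts the neighbours of $x$ in $Q$. For $2\le m\le n-1$, the function
\begin{equation}\label{e:Im}
 I_m(X,Y)=k_m(Y)+w_m(X)-\frac{n-m}{m}\,k_{m-1}(X)
\end{equation}
is an identity. By complementation, so is its \emph{dual} $\bar I_m(X,Y)=I_m(\bar Y,\bar X)$. The identity used in \cite{AM46} is
\[
 I_2(X,Y)=e(Y)-e(X)-\tfrac12|X|\,(n-2|X|),
\]
a form of Goodman's triangle count \cite{Go}.

McKay and Radziszowski raised the question of which other identities exist, and explored small cases experimentally. The question matters because Angeltveit and McKay expect that further progress on $R(5,5)$ will require new theory, and a further identity would be an obvious candidate. We answer it completely.

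\begin{theorem}\label{t:main}
For $n\ge4$, the functions $I_2,\dots,I_{n-1}$ and $\bar I_4,\dots,\bar I_{n-1}$ form a basis for the identities of order $n$. In particular, this space has dimension $2n-6$.
\end{theorem}

The same question can be asked for $r$ colours. By a \emph{colouring} we mean a complete graph whose edges have colours from $\{1,\dots,r\}$. A graph is a colouring with $r=2$, its edges having colour $1$. Let $G_v^i$ be the colouring induced by the vertices joined to $v$ in colour $i$. An identity of order $n$ is now a function $P(X_1,\dots,X_r)$, with $\sum|X_i|=n-1$, such that $\sum_vP(G_v^1,\dots,G_v^r)=0$ for every colouring $G$ of order $n$. Put $d_i=|X_i|$, and let $e_j(X)$ count the edges of colour $j$ in $X$.

\begin{theorem}\label{t:multi}
For $r\ge3$ and $n\ge3$, the identities of order $n$ are exactly the functions
\begin{equation}\label{e:multi}
 \sum_{i<j}h_{ij}\bigl(d_id_j-2e_j(X_i)-2e_i(X_j)\bigr)
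\end{equation}
in which $h_{ij}+h_{il}+h_{jl}=0$ for all $i<j<l$. They form a space of dimension $2$ if $r\in\{3,4\}$, and of dimension $0$ if $r\ge5$.
\end{theorem}

These results fall short of improving the bound $R(5,5)\le46$, or any other bound on a Ramsey number. They determine exactly which constraints identities of this kind can supply. In particular, for diagonal Ramsey numbers with three or more colours, linear programming with such identities gains nothing over the elementary degree bound (Corollary~\ref{c:multi}).

\section{Outline of the method}

Throughout, functions on graphs and colourings are invariant under isomorphism unless they refer to a specified vertex.

Let $H$ be a colouring and $F$ a set of pairs of its vertices, and choose an alternative colour for each pair in $F$. For $E\subseteq F$, let $H_E$ be the result of giving the pairs in $E$ their alternative colours. We call this family of colourings a \emph{box}, and we call
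\[
 \sum_{E\subseteq F}(-1)^{|E|}\varphi(H_E)
\]
the \emph{alternating sum} of $\varphi$ on the box. It is zero if there is a pair in $F$ whose recolouring never changes the value of $\varphi$ within the box.

A vertex that is joined to $x$ and $y$ in different colours does not have $xy$ in any of its neighbourhoods. In Section~\ref{s:sep} we use this to build boxes in which the contributions of all vertices but one cancel. It follows that an identity treats the neighbourhoods of a vertex separately.

In Section~\ref{s:lead} we expand in induced subgraph counts and obtain a condition on the leading term. Further boxes show that there are very few possible leading terms. For two colours, the known identities account for all of them (Section~\ref{s:two}). For more colours, only subgraphs on at most three vertices can be involved (Section~\ref{s:more}).

\section{Separating the neighbourhoods}\label{s:sep}

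\begin{lemma}\label{l:sep}
Every identity, for any $r\ge2$, has the form
\[
 P(X_1,\dots,X_r)=\sum_{i=1}^rf_i(X_i)+h(d_1,\dots,d_r).
\]
\end{lemma}

\begin{proof}
Let $X_1'$ be obtained from $X_1$ by recolouring one pair $aa'$. We claim that
\begin{equation}\label{e:diff}
 P(X_1,X_2,\dots,X_r)-P(X_1',X_2,\dots,X_r)
\end{equation}
does not depend on $X_2,\dots,X_r$.

Join a new vertex $w$ to $X_1$ in colour $1$, and let $Y$ be a set of $n-1-|X_1|$ further vertices. Each choice of $X_2,\dots,X_r$ is the list of neighbourhoods of $w$ in some colouring of $Y\cup\{w\}$ that has no edge of colour $1$ at $w$. We can pass between any two such colourings by recolouring one pair at a time, never using colour $1$ at $w$. So it is enough to consider the recolouring of a single pair $p$.

We are still free to colour the pairs between $X_1$ and $Y$.
\begin{itemize}
\item If $p=bb'$ lies in $Y$, give colour $1$ to $a'b'$, to $xb$ for all $x\in X_1-a'$, and to $ay$ for all $y\in Y-b'$. Give colour $2$ to the rest.
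\item If $p$ contains $w$, then $r\ge3$. Give colour $3$ to the pairs between $a'$ and $Y$, and colour $2$ to the rest.
\end{itemize}
In both cases every vertex of $X_1$ is joined to the two ends of $p$ in different colours, and every vertex of $Y$ is joined to $a$ and $a'$ in different colours. Take the alternating sum of the identity on the box with $F=\{aa',p\}$. Only the contribution of $w$ survives, and its vanishing proves the claim about \eqref{e:diff}.

Let $O_i$ be the colouring of order $d_i$ with all edges of colour $1$. By the claim, replacing $X_1$ by $O_1$ changes $P$ by an amount that depends only on $X_1$. The same holds in each of the other coordinates, and $P(O_1,\dots,O_r)$ depends only on $d_1,\dots,d_r$.
\end{proof}

\section{Leading terms}\label{s:lead}

By M\"obius inversion, any function $f$ on colourings of order at most $n-1$ has a unique expansion
\begin{equation}\label{e:expand}
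 f(X)=\sum_{S\subseteq V(X)}a(X[S]).
\end{equation}
We call $a$ the \emph{coefficient function} of $f$.

A function $\varphi$ on colourings of order $m+1$ is a \emph{deck sum} if $\varphi(H)=\sum_vC(H-v)$ for some function $C$ on colourings of order $m$. The term $C(H-v)$ ignores all pairs containing $v$. Hence a deck sum has alternating sum zero on every box in which $F$ covers all the vertices.

The next lemma is a standard double count.

\begin{lemma}\label{l:lead}
Let $1\le m\le n-1$. Suppose that $\sum_{1\le|S|\le m+1}\varphi(G[S])=0$ for every colouring $G$ of order $n$. Then the restriction of $\varphi$ to order $m+1$ is a deck sum. If $\varphi$ vanishes on all smaller orders, then this restriction is zero.
\end{lemma}

\begin{proof}
For $H$ of order $m+1$, put
\[
 \psi(H)=\sum_{\emptyset\ne S\subseteq V(H)}\binom{n-|S|}{m+1-|S|}^{-1}\varphi(H[S]).
\]
The hypothesis says that $\sum_{|T|=m+1}\psi(G[T])=0$ for every $G$.

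Suppose that $\psi\ne0$. Choose $H$ with $\psi(H)\ne0$ that has as few edges of colours other than $r$ as possible. Extend $H$ to a colouring $G$ of order $n$ by giving all new edges colour $r$. Each $G[T]$ either is isomorphic to $H$ or has fewer edges of colours other than $r$. So the sum is a positive multiple of $\psi(H)$, a contradiction.

Thus $\psi=0$, which expresses $\varphi(H)$ as a linear combination of the sums $\sum_{|S|=j}\varphi(H[S])$ with $j\le m$. Each of these is a deck sum, because a $j$-set lies in exactly $m+1-j$ of the colourings $H-v$. Both assertions follow.
\end{proof}

\section{Two colours}\label{s:two}

A vertex of a graph is \emph{dominating} if it is adjacent to all the other vertices. Call a graph \emph{plain} if it has no dominating vertex and no isolated vertex. Let $W_m$ be the space of deck sums on graphs of order $m+1$ that vanish on all plain graphs. This space is closed under complementing the argument. We use $\vee$ for join and $\cup$ for disjoint union.

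\begin{lemma}\label{l:connected}
For $m\ge4$, any plain graph of order $m$ can be transformed into $K_2\cup K_{1,m-3}$ by adding and deleting edges one at a time, with every intermediate graph plain.
\end{lemma}

\begin{proof}
Delete edges for as long as this creates no isolated vertex. The result is a union of stars, and there are at least two of them since no vertex is dominating. Choose an edge $yz$, and a vertex $c$ in another component. Join $c$ to all the other vertices except $y$ and $z$. No vertex becomes dominating, because $y$ and $z$ have no common neighbour and are not adjacent to $c$. Finally, delete all edges other than $yz$ and those at $c$.
\end{proof}

\begin{prop}\label{p:dim}
We have $\dim W_1\le1$, $\dim W_2\le2$ and $\dim W_3\le2$. For $m\ge4$ we have $\dim W_m\le3$.
\end{prop}

\begin{proof}
For $m=1,2$ the bound is the number of graphs of order $m$. For $m=3$, let $\varphi(H)=\sum_vC(H-v)$ lie in $W_3$. Evaluating $\varphi$ on the $4$-cycle and its complement shows that $C$ vanishes on two of the four graphs of order $3$.

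Now let $m\ge4$. Suppose that $\varphi\in W_m$ vanishes on the three graphs
\[
 K_1\vee(K_2\cup K_{1,m-3}),\qquad K_1\vee(K_{m-1}\cup K_1),\qquad K_1\cup K_{1,m-1},
\]
the last two of which are complementary. It suffices to show that $\varphi=0$. For $J$ of order $m$, put $A(J)=\varphi(K_1\vee J)$ and $B(J)=\varphi(K_1\cup J)$. In either graph, denote the added vertex by $w$.

We begin with an observation. Let $F_0$ be a nonempty set of pairs in $J$, covering a set $U$ of vertices. Suppose that no $J_E$ with $E\subseteq F_0$ has a dominating vertex, and that all isolated vertices of $J$ lie in $U$. Then
\begin{equation}\label{e:boxA}
 \sum_{E\subseteq F_0}(-1)^{|E|}A(J_E)=0.
\end{equation}
To see this, take the box on $K_1\vee J$ with $F=F_0\cup\{wx:x\in V(J)\setminus U\}$, which covers all the vertices. No vertex of $J$ is ever dominating. No vertex is ever isolated, since $w$ stays adjacent to $U$ and every other vertex keeps its neighbours in $J$. So the only members of the box that are not plain are those in which $w$ is dominating. This gives \eqref{e:boxA}.

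First let $J$ be plain. By \eqref{e:boxA} with $|F_0|=1$, together with Lemma~\ref{l:connected}, we have $A(J)=A(K_2\cup K_{1,m-3})=0$. Next take the box in which $F$ consists of all pairs at $w$. Its only members that are not plain are $K_1\vee J$ and $K_1\cup J$. Hence $B(J)=0$ too.

Second, we show that $A(J)=0$ whenever $J$ has no dominating vertex. Let $Z$ be the set of isolated vertices of $J$, and use induction on $|Z|$. The case $Z=\emptyset$ has just been done. Suppose that $Z=\{z\}$. If $J-z$ is complete, then $A(J)=0$ by assumption. Otherwise choose a vertex $x$ that is not dominating in $J-z$. Then $J+zx$ is plain, and \eqref{e:boxA} with $F_0=\{zx\}$ gives $A(J)=0$. If $|Z|\ge2$, let $F_0$ be the edge set of a path with vertex set $Z$. In any $J_E$, the vertices of $Z$ have degree at most $2<m-1$, and the other vertices have no neighbour in $Z$. So \eqref{e:boxA} applies, and its terms with $E\ne\emptyset$ vanish by induction.

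We have shown that $\varphi$ vanishes on all graphs with exactly one dominating vertex. The complementary argument, applied to $B$, shows that it vanishes on all graphs with exactly one isolated vertex.

Finally, let $H$ have $j\ge2$ dominating vertices, and use induction on $j$. Let $w$ be one of them, and let $F$ consist of all pairs at $w$. Since $H-w$ has no isolated vertex, every other member of the box either has $w$ as its only isolated vertex, or has no isolated vertex and fewer than $j$ dominating vertices. So $\varphi$ vanishes on all of these, and $\varphi(H)=0$. Graphs with several isolated vertices are handled by complementation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:sep}, every identity is of the form $f(X)+g(Y)$, since $h$ can be absorbed into $f$ when $r=2$. Let $V$ be the space of pairs $(f,g)$ for which $f(X)+g(Y)$ is an identity.

Given any pair $(f,g)$, let $a$ and $b$ be the coefficient functions, and put
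\[
 \varphi(H)=\sum_{v\text{ dominating}}a(H-v)+\sum_{v\text{ isolated}}b(H-v).
\]
Then
\begin{equation}\label{e:total}
 \sum_v\bigl(f(G_v^+)+g(G_v^-)\bigr)=\sum_{\emptyset\ne S\subseteq V(G)}\varphi(G[S]).
\end{equation}
The \emph{degree} of a nonzero pair is the largest $m$ such that $a$ or $b$ is nonzero on some graph of order $m$. Its \emph{leading term} is the restriction of $\varphi$ to order $m+1$.

For $m\ge1$, the leading term determines $a$ and $b$ on order $m$. Indeed, a graph of order $m+1$ cannot have both a dominating and an isolated vertex, and deleting different dominating vertices, or different isolated vertices, gives isomorphic graphs. If $(f,g)\in V$, then the leading term lies in $W_m$ by Lemma~\ref{l:lead}.

We now list some members of $V$. For $0\le m\le n-1$, let $T_m$ be the pair
\[
 f(X)=\binom{|X|}{m},\qquad g(Y)=-\binom{n-1-|Y|}{m}.
\]
It represents the zero identity and has degree $m$. Its leading term $\tau_m(H)$ is the number of dominating vertices of $H$, minus $(-1)^m$ times the number of isolated vertices.

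The pair given by \eqref{e:Im} also has degree $m$. To find its leading term, let $Q$ be an $m$-clique in a graph $H$ of order $m+1$, and let the remaining vertex have $j$ neighbours. If $j=0$, then $Q$ contributes $1$ to $\varphi(H)$ through $b$. If $j>0$, then each of these neighbours is dominating and contributes $1/j$ through $a$. So the leading term is $k_m(H)$. This also confirms that $I_m$ is an identity, as
\[
 \sum_{|S|=m+1}k_m(G[S])=(n-m)k_m(G)=\frac{n-m}{m}\sum_vk_{m-1}(G_v^+).
\]
Similarly, $\bar I_m$ has leading term $k_m(\bar H)$.

The function $\tau_1$ is nonzero. For $m\ge2$, evaluation on the edgeless and complete graphs shows that $\tau_m(H)$ and $k_m(H)$ are linearly independent. For $m\ge4$, the three functions $\tau_m(H)$, $k_m(H)$ and $k_m(\bar H)$ are linearly independent: only the first is nonzero on the join of $K_1$ with a path of order $m$, and the edgeless and complete graphs separate the other two. By Proposition~\ref{p:dim}, we have a basis of $W_m$ in every case.

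Consequently we can lower the degree of any member of $V$ of positive degree by subtracting listed pairs. A member of degree $0$ is a multiple of $T_0$. Hence
\[
 T_0,\dots,T_{n-1},\quad I_2,\dots,I_{n-1},\quad \bar I_4,\dots,\bar I_{n-1}
\]
span $V$, and their leading terms show that they are linearly independent.

A pair $(f,g)$ represents the zero identity precisely when $f$ depends only on the order and $g$ is the corresponding negative. Such pairs form a space of dimension $n$, which is therefore spanned by $T_0,\dots,T_{n-1}$. The remaining pairs give a basis for the identities.
\end{proof}

\section{Three or more colours}\label{s:more}

Call a vertex \emph{$i$-dominating} if all edges at it have colour $i$.

\begin{proof}[Proof of Theorem~\ref{t:multi}]
Let $P$ be an identity, written as in Lemma~\ref{l:sep}, and let $a_i$ be the coefficient function of $f_i$. Since $\sum d_i=n-1$, we may take $h$ to be a polynomial of degree at most $n-1$. Choose the least $m$ for which there is such a representation with $\deg h\le m$ and with every $a_i$ vanishing above order $m$. We claim that $m\le2$.

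Suppose that $m\ge3$. Expand $h$ in the basis $\prod_i\binom{d_i}{j_i}$, with coefficients $\eta(j_1,\dots,j_r)$. As in \eqref{e:total}, the sum of $P$ over the vertices of $G$ equals $\sum_{1\le|S|\le m+1}\varphi(G[S])$ for a function $\varphi$. On order $m+1$ it is given by
\[
 \varphi(H)=\sum_v\eta\bigl(|H_v^1|,\dots,|H_v^r|\bigr)+\sum_i\ \sum_{v\ i\text{-dominating}}a_i(H-v).
\]
This is a deck sum by Lemma~\ref{l:lead}. If $F$ contains two disjoint pairs, then every vertex misses one of them, so the terms involving $\eta$ contribute nothing to the alternating sum.

Let $J$ have order $m$, and form $H$ by joining a new vertex $w$ to $J$ in colour $1$.

Suppose first that $J$ has no $1$-dominating vertex. Let $J'$ be obtained by recolouring some pair $yz$ with colour $2$. Then $J'$ has no $1$-dominating vertex either. Take
\[
 F=\{yz\}\cup\{wx:x\in V(J)\setminus\{y,z\}\}.
\]
As the alternative colour of $wx$, choose one that differs both from $1$ and from the colour of $xy$. This is possible because $r\ge3$. In this box no vertex of $J$ is ever dominating in any colour. The vertex $w$ is dominating only in colour $1$, and only when no pair at $w$ has been recoloured. Hence $a_1(J)=a_1(J')$.

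Repeated recolouring leads to the colouring with all edges of colour $2$. So $a_1$ takes a constant value $c$ on the colourings of order $m$ with no $1$-dominating vertex. By moving $c\binom{d_1}{m}$ from $f_1$ to $h$, we may assume that $c=0$.

Next suppose that $J$ has $j\ge1$ vertices that are $1$-dominating. We prove that $a_1(J)=0$ by induction on $j$. Let $y$ be one of these vertices, let $z$ be any other vertex of $J$, and take $F$ as above, now with all alternative colours equal to $2$. The edges $wy$, $wz$ and $yx$, for $x\ne y,z$, keep colour $1$. So no vertex is ever dominating in another colour. Each $H_E$ with $E\ne\emptyset$ has fewer $1$-dominating vertices than $H$, and its terms involving $a_1$ vanish by induction. What remains is $(j+1)a_1(J)=0$.

After treating every colour in this way, all the $a_i$ vanish on order $m$. Now let $H$ be arbitrary, and let $F$ consist of all pairs at one vertex $w$, with any alternative colours. The term of each other vertex depends on only one pair in $F$, so only the term of $w$ survives. Let $h_m$ be the homogeneous part of $h$ of degree $m$. The value of $\eta$ at a vertex whose edges have colours $i_1,\dots,i_m$ is $\partial_{i_1}\cdots\partial_{i_m}h_m$. Therefore
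\[
 (\partial_{i_1}-\partial_{l_1})\cdots(\partial_{i_m}-\partial_{l_m})\,h_m=0
\]
for all choices of the indices. It follows that $h_m$ vanishes on the hyperplane $\sum d_i=0$, so it is divisible by $\sum d_i$. Replacing this factor by $n-1$ lowers the degree of $h$ without changing $P$. This contradicts the choice of $m$ and proves the claim.

Since $m\le2$ and $n\ge3$, we can write $P$ as a sum over the pairs of vertices in $X_1\cup\dots\cup X_r$, by distributing the constant and linear terms evenly over these pairs. Thus
\[
 P=\sum_{i,j}c_{ij}e_j(X_i)+\sum_{i<j}h_{ij}d_id_j.
\]
Put $h_{ji}=h_{ij}$. The sum of $P$ over the vertices of $G$ is a sum over triangles. For distinct $i,j,l$, triangles with colours $iii$, $iij$ and $ijl$ contribute
\[
 3c_{ii},\qquad c_{ij}+2h_{ij},\qquad h_{ij}+h_{il}+h_{jl},
\]
respectively. By Lemma~\ref{l:lead}, $P$ is an identity if and only if all of these vanish. This gives \eqref{e:multi}.

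The function \eqref{e:multi} determines each $h_{ij}$: take $d_i=n-2$ and $d_j=1$, with all edges of $X_i$ in colour $i$. So it remains to count the solutions of the equations $h_{ij}+h_{il}+h_{jl}=0$. For $r=3$ they form a space of dimension $2$. For $r\ge4$, adding the equations for $123$ and $124$ and subtracting those for $134$ and $234$ gives $h_{12}=h_{34}$. In the same way, any two disjoint pairs have equal weights. When $r=4$, this leaves three unknowns and one equation. When $r\ge5$, it makes all the $h_{ij}$ equal, and hence zero.
\end{proof}

\section{Consequences for linear programming}

Let $\cS$ be a set of tuples $(X_1,\dots,X_r)$ of total order $n-1$, regarded as the neighbourhoods that are still possible. Say that $\cS$ is \emph{excluded by counting} if there is no probability distribution on $\cS$ under which every identity of order $n$ has mean zero. In that case no colouring of order $n$ has all of its tuples of neighbourhoods in $\cS$.

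\begin{cor}\label{c:two}
Let $s,t\ge4$ and $n\ge\max(s,t)$. On pairs with $X\in\cR(s-1,t)$ and $Y\in\cR(s,t-1)$, every identity of order $n$ agrees with a linear combination of the $s+t-6$ functions
\[
 I_2,\dots,I_{s-1},\qquad \bar I_4,\dots,\bar I_{t-1}.
\]
In particular, for $s=t=5$, a set $\cS$ of such pairs is excluded by counting if and only if the origin lies outside the convex hull of its image in $\mathbb R^4$ under $(I_2,I_3,I_4,\bar I_4)$.
\end{cor}

\begin{proof}
If $m\ge s$, then $X$ has no $(m-1)$-clique and $Y$ has no $m$-clique, so $I_m(X,Y)=0$. Dually, $\bar I_m(X,Y)=0$ for $m\ge t$. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{cor}\label{c:multi}
Let $r\ge3$ and $n\ge3$. A nonempty set $\cS$ that is closed under permuting the colours is never excluded by counting.
\end{cor}

\begin{proof}
Apply a uniformly random permutation of the colours to one member of $\cS$. The bracket in \eqref{e:multi} then has the same mean for all $i<j$. Summing the equations $h_{ij}+h_{il}+h_{jl}=0$ over all triples gives $\sum_{i<j}h_{ij}=0$. Hence every identity has mean zero.
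\end{proof}

For the diagonal Ramsey number $R(k,\dots,k)$, the set of admissible tuples is closed under permuting the colours. It is nonempty whenever
\[
 n-1\le r\bigl(R(k-1,k,\dots,k)-1\bigr).
\]
So for $r\ge3$, counting cannot improve the degree bound of Greenwood and Gleason \cite{GG}, even with a complete catalogue of the neighbourhoods. This is consistent with how rarely that bound has been improved for small parameters; see Boza \cite{Bo}.

\section{Conclusions}

The family of identities in \cite{MR}, together with its duals, is complete. For $R(5,5)$, the only identities available beyond the one used in \cite{AM46} are $I_3$, $I_4$ and $\bar I_4$.

Our theorems concern real linear equations that are summed over single vertices and hold for all colourings of a given order. They leave open the use of inequalities, congruences, equations that hold only for Ramsey graphs, and information about how the neighbourhoods of different vertices overlap.

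\end{document}
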